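\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\hs}{\mathsf{h}^{\mathrm{st}}}
\newcommand{\cm}{\chi_{\max}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Max Noether's theorem for vector bundles on smooth plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Max Noether's theorem gives the largest number of sections of a line bundle of given degree on a smooth plane curve. We determine this number for stable and for semistable bundles of rank two, in every degree and on every smooth plane curve. This solves the Brill--Noether existence problem in rank two for these curves. In arbitrary rank $r$, we prove an analogue of Noether's bound. When the degree $d$ of the curve is large compared to $r$, we show that it is sharp to within $r$, and we give the exact maximum for semistable bundles in all but $O_r(d)$ of the $rd(d-3)+1$ relevant degrees.
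\end{abstract}

\maketitle

\section{Introduction}

The first question of Brill--Noether theory is how many sections a bundle on a curve can have. Let $C$ be a smooth complex projective curve of genus $g$, and set
\[\hh(r,n) := \max\{h^0(E) : E \text{ semistable of rank $r$ and degree $n$ on } C\}.\]
Define $\hs(r,n)$ in the same way using stable bundles. The Brill--Noether locus of stable bundles with at least $k$ sections is non-empty exactly when $k \leq \hs(r,n)$, and likewise in the semistable case. By Riemann--Roch, only the range $0 \leq n \leq r(2g-2)$ is of interest, and we assume throughout that $n$ lies in it. For $r = 1$ these numbers are known on general curves and on many special ones. For $r \geq 2$ they are mostly unknown, even on a general curve; see the survey \cite{N}.

Now let $C \subset \pp^2$ be a smooth plane curve of degree $d \geq 4$, so that $2g-2 = d(d-3)$. Write $c = \lfloor n/d \rfloor$. A theorem of Max Noether, whose modern proofs are due to Ciliberto \cite{Ci} and Hartshorne \cite[Theorem 2.1]{H}, says that
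\[\hh(1,n) = \max\left\{\binom{c+2}{2},\ \binom{c+3}{2} - \big((c+1)d - n\big)\right\}.\]
Thus the maximum is reached by adding points to $\O_C(c)$ or by subtracting points from $\O_C(c+1)$.

In this paper, we extend Noether's theorem to vector bundles. In rank two the answer is complete. Set
\[\gamma(2k) := (k+1)(k+2) \qquad \text{and} \qquad \gamma(2k+1) := (k+1)(k+3).\]
For $k \geq 0$, these are the numbers of sections of $\O_{\pp^2}(k)^{\oplus 2}$ and $T_{\pp^2}(k-1)$. Let
\[M(n) := \max\big\{\gamma(c),\ \gamma(c+1) - \big((c+1)d - n\big)\big\}.\]

\begin{thm} \label{ranktwo}
Let $C$ be a smooth plane curve of degree $d \geq 4$, and let $e$ be the distance from $n$ to the nearest multiple of $2d$. Then
\[\hh(2,n) = \begin{cases} M(n) - 1 & \text{if } e = 1, \\ M(n) & \text{otherwise,} \end{cases}
\qquad
\hs(2,n) = \begin{cases} M(n) - 2 & \text{if } e = 0, \\ M(n) - 1 & \text{if } e = 1, 2, \\ M(n) & \text{if } e \geq 3. \end{cases}\]
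\end{thm}

\begin{example}
On a smooth plane curve of degree $7$, the theorem gives the following values.
\[\begin{array}{c|ccccccccccc}
n & 11 & 12 & 13 & 14 & 15 & 16 & 17 & 18 & 19 & 20 & 21 \\ \hline
\hh(2,n) & 3 & 4 & 4 & 6 & 5 & 6 & 6 & 6 & 6 & 7 & 8 \\
\hs(2,n) & 3 & 3 & 4 & 4 & 5 & 5 & 6 & 6 & 6 & 7 & 8
\end{array}\]
Unlike in rank one, the maximum can drop as the degree grows. The drop at $n = 15$ reflects the fact that every rank two bundle of degree $15$ containing $\O_C(1)^{\oplus 2}$ is unstable.
\end{example}

\subsection{Bundles of arbitrary rank}
For an integer $a$, let
\[\beta_r(a) := \sum_{i \geq 0} \max\{0, a + r - ri\}.\]
This is the number of sections of the bundle $\O(k)^{\oplus r-j} \oplus \O(k+1)^{\oplus j}$ of degree $a$ on $\pp^2$. Still writing $c = \lfloor n/d \rfloor$, set
\[N_r(n) := \max\big\{\beta_r(c),\ \beta_r(c+1) - \big((c+1)d - n\big)\big\}.\]
For $r=1$ this is Noether's function.

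\begin{thm} \label{bound}
On every smooth plane curve of degree $d \geq 4$, we have $\hh(r,n) \leq N_r(n)$ for all $r$ and $n$. For each $r$ there is a $d_0(r)$ such that, if $d \geq d_0(r)$, then $\hh(r,n) \geq N_r(n) - r$ for all $n$.
\end{thm}

The exact value involves the classification of stable bundles on $\pp^2$ by Dr\'ezet and Le Potier \cite{DLP}. Let $P(t) = (t+1)(t+2)/2$. A rational number $\alpha$ is \emph{exceptional} if it is the slope of a stable bundle on $\pp^2$ with no first order deformations. The exceptional numbers form an explicit set, which contains $\ZZ$, $\frac12 + \ZZ$ and $\pm\frac25 + \ZZ$. Write $\rho_\alpha$ for the denominator of $\alpha$, and set
\[\Delta_\alpha := \tfrac12(1 - \rho_\alpha^{-2}), \qquad \delta(y) := \sup\{P(-|y - \alpha|) - \Delta_\alpha : \alpha \text{ exceptional},\ |y - \alpha| \leq 1\}.\]
For a positive integer $b$ and $y \in \frac1b\ZZ$, the largest Euler characteristic of a slope semistable sheaf of rank $b$ and slope $y$ on $\pp^2$ is
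\[\cm(b,y) := \begin{cases} b\,(P(y) - \Delta_y) & \text{if $y$ is exceptional,} \\ \lfloor b\,(P(y) - \delta(y)) \rfloor & \text{otherwise.} \end{cases}\]
We normalize slopes on $C$ by writing $x := n/(rd)$, so that $0 \leq x \leq d-3$.

\begin{defn} \label{datum}
A \emph{datum} for $(r,n)$ consists of positive integers $r_1, \ldots, r_q$ with sum $r$, numbers $x_i \in \frac{1}{r_i}\ZZ$, and integers $\ell, \ell'$ with $\ell - \ell' = d\sum r_i(x_i - x)$, such that
\begin{enumerate}
\item $x + 2 \geq x_1 > \cdots > x_q \geq x - 2$;
\item $\ell \geq d \sum r_i \max\{0, x_i - x\}$, or equivalently $\ell' \geq d\sum r_i \max\{0, x - x_i\}$;
\item if $x_1$ is exceptional and $x_1 > x$, then $\ell \geq r_1/\rho_{x_1}^2$; if $x_q$ is exceptional and $x_q < x$, then $\ell' \geq r_q/\rho_{x_q}^2$.
\end{enumerate}
Its \emph{value} is $\sum \cm(r_i, x_i) - \ell$. Let $\Psi(r,n)$ be the largest value of a datum.
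\end{defn}

The number of choices for the pairs $(r_i, x_i)$ is bounded in terms of $r$, and for each choice one takes $\ell$ as small as possible.

\begin{thm} \label{maint}
For each $r$ there is a $d_0(r)$ with the following property. If $C$ is a smooth plane curve of degree $d \geq d_0(r)$ and $r + 1 \leq x \leq d - r - 4$, then
\[\hh(r,n) = \Psi(r,n).\]
\end{thm}

A datum describes how to build an extremal bundle. One restricts to $C$ a direct sum of bundles of ranks $r_i$ and slopes $x_i$, and then makes $\ell$ negative and $\ell'$ positive elementary modifications. The best bundle on $\pp^2$ may well be unstable.

\begin{example}
Let $r = 3$, fix an integer $k \geq 4$, and suppose that $d$ is large and $|x - k - \frac12| \leq \frac1{10}$. Slopes $x_i > k + \frac12$ are then too costly, by Condition (2). If $x < k + \frac12$, we find $\hh(3,n) = 3P(k) + k$, coming from a stable bundle of slope $k + \frac13$. If $x \geq k + \frac12$, we find $\hh(3,n) = 3P(k) + k + 1$, coming from $T_{\pp^2}(k-1) \oplus \O_{\pp^2}(k)$.
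\end{example}

Up to Serre duality, the slopes left out of Theorem \ref{maint} are those with $x < r+1$. Here the formula can fail (Example \ref{nine}), but the problem still reduces to one on $\pp^2$.

\begin{thm} \label{small}
For each $r$ there are $d_0(r)$ and $\Lambda(r)$ with the following property. Suppose that $d \geq d_0(r)$, that $x \leq r+1$, and that $x$ is at distance at least $\Lambda(r)/d$ from every fraction with denominator at most $r$. Then
\[\hh(r,n) = \max\{h^0(V) : V \text{ a bundle of rank $r$ on $\pp^2$ with } \mu_{\max}(V) < x\}.\]
\end{thm}

\begin{rem}
Together, Theorems \ref{maint} and \ref{small} cover all but a number of degrees $n$ that is bounded in terms of $r$. For $r \geq 3$, we determine $\hh(r,n)$ in the omitted degrees only to within $r$, and for $d < d_0(r)$ we prove only the upper bound. We do not evaluate the maximum in Theorem \ref{small}. Bounds for it are given by Coskun, Huizenga and Raha \cite[Section 3]{CHR}.
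\end{rem}

\subsection{Earlier work}
On any curve, the existence problem for bundles of slope at most $2$ was solved in \cite{BGN, M1, M2}. This settles plane quartics, so the case $d = 4$ of Theorem \ref{ranktwo} is known. Lange and Newstead studied plane quintics in detail \cite{LN3}. For plane curves of any degree, they computed the rank two Clifford indices and the bundles attaining them \cite{LN1, LN2}. Rank two bundles with four sections are treated in \cite{GMN}.

The closest general result is due to Feyzbakhsh and Li \cite{FL}. Using wall-crossing and the constraints on stable sheaves on $\pp^2$, they show that a semistable bundle with $1 \leq x \leq (d-3)/2$ has at most $rP(x)$ sections, and they compute the Clifford indices of $C$ in all ranks. Their bound is attained when $x$ is an integer. We always have $N_r(n) \leq rP(x) + r/8$, while $rP(x) - N_r(n)$ can be as large as about $d/4$. So for fixed rank, Theorem \ref{bound} replaces an error that grows with $d$ by one that does not, and Theorems \ref{ranktwo} and \ref{maint} remove the error.

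\subsection{Techniques and outline of the paper}
We study a bundle $E$ through the splitting type of its pushforward along a projection $C \to \pp^1$. For a line bundle, the splitting type has no gaps. This goes back to the numerical character of Gruson and Peskine \cite{GP}. See Larson--Vemulapalli \cite[Theorem 1.1]{LV} for the statement in terms of splitting types, and Choi--Chung \cite{CC} for its use in bounding sections of one-dimensional sheaves. In Section \ref{splitting}, we show that in rank $r$ each summand in a certain range occurs at least $r$ times. Summing these inequalities gives the upper bound in Theorem \ref{bound}. When a summand occurs exactly $r$ times, a Koszul complex of the kind found in Beilinson's resolution produces a rank $r$ sheaf on $\pp^2$ from which $E$ is obtained by modifications.

In Section \ref{two}, we refine the count in rank two and construct the extremal bundles. In Section \ref{plane}, we apply the theorem of Dr\'ezet and Le Potier to the sheaf on $\pp^2$, which yields the bound $\Psi$. It then remains to show that a general modification attached to a datum is semistable. For this, a dimension count shows that a destabilizing subbundle has nearly maximal degree, and Bogomolov's restriction argument identifies all such subbundles. We prove Theorem \ref{small} in Section \ref{smallsec} and discuss what remains in Section \ref{discuss}.

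\section{Upper bounds via splitting types} \label{splitting}

\subsection{Notation}
For a bundle $E$ of rank $r$ on $C$, write $x(E) = \deg(E)/(rd)$. Let $x_{\max}(E)$ and $x_{\min}(E)$ be the largest and smallest values of $x$ on its Harder--Narasimhan factors. Let $E^\dagger = K_C \otimes E^\vee$, so that $x(E^\dagger) = d - 3 - x(E)$. We say that $E$ is \emph{generically generated} if its global sections span its general fiber. Set
\[h_j = h^0(E(j)), \qquad s_j = h_j - h_{j-1}, \qquad m_j = s_j - s_{j-1}.\]
If $\pi \colon C \to \pp^1$ is the projection from a point off $C$, then $\pi_*E \cong \bigoplus_j \O(-j)^{\oplus m_j}$. In particular, $m_j \geq 0$ and $s_j \geq 0$.

Let $Q(t) = \sum_{i \geq 0} \max\{0, t + 1 - i\}$, so that $\beta_r(a) = rQ(a/r)$. The function $Q$ is convex and nondecreasing. For each integer $k \geq -1$, it agrees with $P$ at $k$ and is linear of slope $k+2$ on $[k, k+1]$. In particular, $Q(t) \geq 2t+1$. Checking at integers gives
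\begin{equation} \label{Qdual}
Q(t) - Q(d-3-t) = td + 1 - g \qquad \text{for } -1 \leq t \leq d-2.
\end{equation}
It follows that $Q(t) \geq td + 1 - g$ for all $t \geq -1$. Put $c^\dagger = r(d-3) - c - 1$. If $E$ has rank $r$ and degree $n$, then
\begin{equation} \label{crange}
r\,x(E) - 1 < c \leq r\,x(E), \qquad r\,x(E^\dagger) - 1 \leq c^\dagger < r\,x(E^\dagger),
\end{equation}
and \eqref{Qdual} lets us rewrite the second term of $N_r(n)$ to obtain
\begin{equation} \label{Ndual}
N_r(n) = \max\{\beta_r(c),\ \beta_r(c^\dagger) + \chi(E)\}.
\end{equation}

\subsection{From the curve to the plane}

\begin{lem} \label{koszul}
Let $E$ be a bundle of rank $r$ on $C$ such that $E(j)$ and $E^\dagger(2-j)$ are generically generated. Then $m_j \geq r$. If $m_j = r$, then there is a torsion-free sheaf $A$ of rank $r$ on $\pp^2$ and a map $A \to E$ such that
\begin{enumerate}
\item $A|_C \to E$ is an isomorphism at the generic point of $C$;
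\item $A(j)$ is globally generated, and $\chi(A(i)) = h_i$ for $i = j-2, j-1, j$;
\item $H^0(A(i)) \to H^0(E(i))$ is surjective for $i \leq j$.
\end{enumerate}
\end{lem}
\begin{proof}
After twisting, we may take $j = 0$. Write $\Gamma_i = H^0(E(i))$ and consider the Koszul complex
\begin{equation} \label{kc}
0 \to \Gamma_{-2} \otimes \O_{\pp^2}(-1) \to \Gamma_{-1} \otimes \Omega_{\pp^2}(1) \to \Gamma_0 \otimes \O_{\pp^2}.
\end{equation}
If $z \in \pp^2$ is cut out by linear forms $u, v$, then the maps on fibers at $z$ are $\sigma \mapsto (v\sigma, -u\sigma)$ and $(\sigma_1, \sigma_2) \mapsto u\sigma_1 + v\sigma_2$. The first is injective. By the base point free pencil trick, the kernel of the second is $\Gamma_{-2}$ if $z \notin C$, and is $H^0(E(-2) \otimes \O_C(z))$ if $z \in C$. Since $E^\dagger(2)$ is generically generated, Serre duality and Riemann--Roch show that the latter space equals $\Gamma_{-2}$ for general $z \in C$.

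Hence the cokernel of the first map in \eqref{kc} is a vector bundle, and its map to $\Gamma_0 \otimes \O$ is injective on all but finitely many fibers. So \eqref{kc} is a resolution of a sheaf $A$ of rank $m_0$, which has projective dimension at most one and is locally free off a finite set. Such a sheaf is torsion-free. The evaluation map $\Gamma_0 \otimes \O \to E$ factors through $A$ and is surjective at the generic point of $C$. Thus $m_0 \geq r$, and (1) holds in the case of equality. Part (2) is read off from the resolution.

For (3), let $\sigma \in \Gamma_{-k}$ with $k \geq 0$. Multiplication by $\sigma$ maps the exact sequence
\[H^0(\O_{\pp^2}(k-1)) \otimes \Omega_{\pp^2}(1) \to H^0(\O_{\pp^2}(k)) \otimes \O_{\pp^2} \to \O_{\pp^2}(k) \to 0\]
to the presentation of $A$. The induced map $\O_{\pp^2}(k) \to A$ lifts $\sigma$.
\end{proof}

\subsection{The upper bound in Theorem \ref{bound}}
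We prove the upper bound together with the following weaker statement, by induction on the rank.

\begin{prop} \label{weak}
Every bundle $F$ of rank $r$ on $C$ satisfies $h^0(F) \leq rQ(x_{\max}(F))$.
\end{prop}

Fix $r$, write $\beta = \beta_r$, and assume Proposition \ref{weak} in ranks less than $r$. Once the induction is complete, the next three lemmas hold unconditionally.

\begin{lem} \label{notgen}
Let $E$ be semistable of rank $r$ with $x(E) = t$, and let $a \geq rt - 1$ be an integer. If $E$ is not generically generated, then $\beta(a) - h^0(E)$ is nonnegative and greater than $t - 1$.
\end{lem}
\begin{proof}
If $t < 0$, then $h^0(E) = 0$ and the claim is clear. Suppose $t \geq 0$. The sections of $E$ lie in a proper subbundle, so $h^0(E) \leq (r-1)Q(t)$. To the left of $t$, the slope of $Q$ is at most $\lceil t \rceil + 1 < t + 2$. Hence $\beta(a) \geq rQ(t - 1/r) > rQ(t) - t - 2$, and
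\[\beta(a) - h^0(E) > Q(t) - t - 2 \geq t - 1 \geq -1.\]
The left side is an integer, so it is nonnegative.
\end{proof}

Call $(E,a)$ a \emph{good pair} if $E$ is semistable of rank $r$, the integer $a$ satisfies $a \geq r\,x(E) - 1$, and one of the following holds:
\begin{itemize}
\item $E$ is not generically generated;
\item $E^\dagger(2)$ is generically generated and $s_0 \leq a + r$.
\end{itemize}

\begin{lem} \label{dichotomy}
If $E$ is semistable of rank $r$ and degree $n$, then $(E,c)$ or $(E^\dagger, c^\dagger)$ is a good pair.
\end{lem}
\begin{proof}
By \eqref{crange}, we may assume that $E$ and $E^\dagger$ are both generically generated. So are their positive twists, and Lemma \ref{koszul} gives $m_1 \geq r$. If $(E,c)$ is not good, then $s_0 \geq c + r + 1$, so $s_1 \geq c + 2r + 1$. Therefore
\[h^0(E^\dagger) - h^0(E^\dagger(-1)) = h^1(E) - h^1(E(1)) = rd - s_1 \leq c^\dagger + r. \qedhere\]
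\end{proof}

\begin{lem} \label{descent}
Let $(E,a)$ be a good pair, and write $x = x(E)$. Then $h^0(E) \leq \beta(a)$.

Suppose in addition that $x \geq r+1$ and $h^0(E) > \beta(a) - r$. Then there is a torsion-free sheaf $A$ of rank $r$ on $\pp^2$ with
\[c_1(A) = a, \qquad \chi(A) = h^0(E), \qquad \mu_{\min}(A) > x - r - 2,\]
and a map $A|_C \to E$ which is generically an isomorphism.
\end{lem}
\begin{proof}
Let $j_0$ be the largest nonpositive integer such that $E(j_0)$ is not generically generated. Put
\[D_j = a + r + rj - s_j \qquad \text{and} \qquad R = \beta(a + rj_0) - h_{j_0}.\]
By Lemma \ref{notgen}, we have $R \geq 0$ and $R > x + j_0 - 1$. If $j_0 < 0$, then $D_0 \geq 0$, and Lemma \ref{koszul} gives $D_{j-1} - D_j = m_j - r \geq 0$ for $j_0 < j \leq 0$. In particular $a + r + rj \geq s_j \geq 0$ for these $j$. The definition of $\beta$ now gives
\begin{equation} \label{deficit}
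\beta(a) - h^0(E) = R + \sum_{j_0 < j \leq 0} D_j \geq R \geq 0.
\end{equation}

Under the additional hypotheses, the left side of \eqref{deficit} is at most $r - 1$. Choose $j \leq 0$ with $r + 1 \leq x + j < r + 2$. Since $x + j_0 - 1 < R \leq r-1$, we have $j_0 < j - 1$. If $D_{j-1}$ were positive, then so would be $D_i$ for $j_0 < i \leq j-1$, and the left side of \eqref{deficit} would exceed
\[(x + j_0 - 1) + (j - 1 - j_0) = x + j - 2 \geq r - 1.\]
Thus $D_i = 0$ for $j - 1 \leq i \leq 0$, and $m_i = r$ for $j \leq i \leq 0$. Let $A$ be the sheaf given by Lemma \ref{koszul} at $j$. The polynomial $\chi(A(i))$ has second difference $r$, so it equals $h_i$ for all $j - 2 \leq i \leq 0$. Hence $\chi(A) = h^0(E)$ and $c_1(A) + r = \chi(A) - \chi(A(-1)) = s_0 = a + r$. Finally, $A(j)$ is globally generated, so $\mu_{\min}(A) \geq -j > x - r - 2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weak} and of the upper bound in Theorem \ref{bound}]
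Let $E$ be semistable of rank $r$ with $x = x(E) \in [0, d-3]$. By Lemmas \ref{dichotomy} and \ref{descent}, either $h^0(E) \leq \beta(c)$ or $h^1(E) \leq \beta(c^\dagger)$. By \eqref{Ndual}, this gives $h^0(E) \leq N_r(n)$. By \eqref{Qdual} and \eqref{crange}, both terms in \eqref{Ndual} are at most $rQ(x)$. If instead $x < 0$ then $h^0(E) = 0$, and if $x > d-3$ then $h^0(E) = \chi(E) \leq rQ(x)$. This proves Proposition \ref{weak} for semistable bundles of rank $r$. The general case follows by summing over the Harder--Narasimhan factors.
\end{proof}

We will use two consequences of the case $r = 1$. A line bundle of degree less than $d-1$ has at most one section, and one of degree $d-1$ has at most two.

\section{Elementary modifications and proof of Theorem \ref{ranktwo}} \label{two}

We have $\beta_2(a) = \gamma(a)$ for even $a$, and $\beta_2(2k+1) = (k+2)^2 = \gamma(2k+1) + 1$, whenever the argument is at least $-2$. Since $c^\dagger \equiv c + 1 \pmod 2$, the analogue of \eqref{Ndual} holds:
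\begin{equation} \label{Mdual}
M(n) = \max\{\gamma(c),\ \gamma(c^\dagger) + n + 2 - 2g\}.
\end{equation}
When $d$ divides $n$, the maximum is $\gamma(c)$, because $\gamma(c+1) - \gamma(c) < d$. It follows from this and \eqref{Qdual} that $M(n) = M(4g - 4 - n) + n + 2 - 2g$, so Theorem \ref{ranktwo} is invariant under Serre duality. When $e \leq 2$, we may therefore assume that
\begin{equation} \label{special}
n = 2kd + e \quad \text{with } 0 \leq k \leq d - 4, \qquad \text{so that } M(n) = \gamma(2k).
\end{equation}

\subsection{The upper bounds}
Let $(E,a)$ be a good pair of rank two with $x = x(E) \geq 0$. Put $k = \lfloor x \rfloor$, let $j_0$ and $R$ be as in \eqref{deficit}, and set $k' = k + j_0$. A generically generated bundle has nonnegative degree, so $k' \geq -1$. The sections of $E(j_0)$ lie in a line subbundle, so
\begin{equation} \label{line}
h_{j_0} \leq Q(x + j_0), \qquad \text{and } h_{j_0} = 0 \text{ if } k' = -1.
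\end{equation}
Suppose $a = 2k+1$. If $k' = -1$, then $R = 1$. If $k' \geq 0$, then $R \geq (k'+2)^2 - P(k'+1) > 0$. In both cases \eqref{deficit} gives $h^0(E) \leq \gamma(a)$.

Now let $E$ be semistable of rank two and degree $n$. If $2d$ does not divide $n$, then by \eqref{crange} the previous paragraph applies to the good pair of Lemma \ref{dichotomy} whenever its second entry is odd. So $h^0(E) \leq \gamma(c)$ if $(E,c)$ is good, and $h^1(E) \leq \gamma(c^\dagger)$ if $(E^\dagger, c^\dagger)$ is good. If $n = 2kd$, then $N_2(n) = \gamma(2k) = M(n)$. In all cases, $h^0(E) \leq M(n)$.

It remains to improve this in the situation \eqref{special} when $E$ is stable. (For $e = 1$, semistable bundles are stable.) We must show that $\gamma(2k) - h^0(E)$ is at least $2$ if $e = 0$, and at least $1$ if $e = 1, 2$.

First suppose that $(E^\dagger, c^\dagger)$ is good. If $e = 1,2$, then $h^0(E) \leq \gamma(2k+1) - d + e \leq \gamma(2k) - 1$. If $e = 0$, then $h^0(E) \leq \beta_2(2k+1) - d \leq \gamma(2k) - 2$.

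Next suppose that $(E, 2k)$ is good. If $k' = -1$, then $E(-k)$ is generically generated of degree $e$, so it contains $\O_C^{\oplus 2}$ with colength $e$. It is then trivial if $e = 0$, and it has a nonzero section with a zero if $e = 1, 2$. Both contradict stability. So $k' \geq 0$. Since $Q(k' + \frac{e}{2d}) = P(k') + \frac{e(k'+2)}{2d} < P(k') + 1$, the bound \eqref{line} gives $R \geq P(k')$. This suffices unless $e = k' = 0$. In that case $E(j_0)$ is stable of degree zero, so $h_{j_0} = 0$ and $R = 2$.

\subsection{Elementary modifications} \label{mods}
We recall a standard construction, in any rank. Let $U$ be a bundle on $C$. Fix distinct points $p_1, \ldots, p_\ell, p_1', \ldots, p'_{\ell'}$, and choose hyperplanes $H_i \subset U|_{p_i}$ and lines $L_j \subset U|_{p'_j}$. Let $E$ be the sheaf of rational sections of $U$ which are regular away from the $p'_j$, take a value in $H_i$ at $p_i$, and have at most a simple pole in the direction $L_j$ at $p_j'$. We call $E$ a \emph{modification of type $(\ell, \ell')$}, and we call it general if the $H_i$ and $L_j$ are general. We have
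\begin{equation} \label{modnum}
\deg E = \deg U - \ell + \ell' \qquad \text{and} \qquad h^0(E) \geq h^0(U) - \ell.
\end{equation}
Subbundles $G \subset U$ correspond bijectively to subbundles $\widetilde G \subset E$ with the same generic fiber, and
\begin{equation} \label{moddeg}
\deg \widetilde G = \deg G - \ell + t + t', \qquad t = \#\{i : G|_{p_i} \subset H_i\}, \quad t' = \#\{j : L_j \subset G|_{p'_j}\}.
\end{equation}

\subsection{The extremal bundles in rank two}

\begin{lem} \label{exist2}
\begin{enumerate}
\item A general modification of $\O_C(k)^{\oplus 2}$ is stable if $3 \leq \ell + \ell' \leq 2d - 3$, and semistable if $\ell + \ell'$ is $0$ or $2$.
\item A general modification of $T_{\pp^2}(k-1)|_C$ is stable if $\ell + \ell' \leq d - 1$.
\end{enumerate}
\end{lem}
\begin{proof}
We may take $k = 0$. Put $w = \ell + \ell'$. By \eqref{moddeg}, stability means that
\[\deg G + t + t' < \tfrac12(\deg U + w)\]
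for every line subbundle $G \subset U$, and semistability is the weak inequality.

(1) If $G$ is constant, then $\deg G = 0$ and $t + t' \leq \min\{1, w\}$. Otherwise $G$ defines a nonconstant map $C \to \pp^1$, so $\deg G \leq 1 - d$, and the left side is at most $w + 1 - d < w/2$.

(2) Here $\deg U = d$. If $\deg G \leq 0$, the left side is at most $w < (d + w)/2$. If $\deg G \geq 1$, then $U/G$ has at most two sections, so $G$ contains the restriction of a nonzero section of $T_{\pp^2}(-1)$. Such a section vanishes at a single reduced point of $\pp^2$, which determines it up to scale. Hence $\deg G = 1$, and these subbundles are parameterized by $C$. For a general modification they therefore have $t + t' \leq \min\{1, w\}$, which suffices since $d \geq 4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ranktwo}]
Only the lower bounds remain. For $0 \leq a \leq 2d-5$, let $U_a$ be the bundle of degree $ad$ in Lemma \ref{exist2}. Restriction from $\pp^2$ is injective on sections, so $h^0(U_a) \geq \gamma(a)$.

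Suppose $e \geq 3$. If $M(n) = \gamma(c)$, take a general modification of $U_c$ of type $(0, n - cd)$. Otherwise $d$ does not divide $n$, and we take a general modification of $U_{c+1}$ of type $((c+1)d - n, 0)$. In both cases $\ell + \ell' \leq d-1$, and $\ell + \ell' \geq e \geq 3$ if the index of $U$ is even. The result is stable, and it has at least $M(n)$ sections by \eqref{modnum}.

In the situation \eqref{special}, we modify $U_{2k}$. The types $(2,2)$, $(1,2)$ and $(1,3)$ give the required stable bundles for $e = 0$, $1$ and $2$. The types $(0,0)$ and $(0,2)$ give the required semistable bundles for $e = 0$ and $2$.
\end{proof}

\section{Sheaves on the plane and proof of Theorem \ref{maint}} \label{plane}

From now on $r$ is fixed. The constants implied by the notation $O(\cdot)$ and by the words ``for large $d$'' depend only on $r$. Stability on $\pp^2$ always means slope stability.

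\subsection{Stable bundles on the plane}
A torsion-free sheaf $W$ of rank $b$ on $\pp^2$ has slope $\mu = c_1/b$ and discriminant $\Delta = \mu^2/2 - \mathrm{ch}_2/b$. Riemann--Roch reads
\[\chi(W) = b\,(P(\mu) - \Delta), \qquad \chi(W, W') = bb'\,(P(\mu' - \mu) - \Delta - \Delta').\]
Bogomolov's inequality says that $\Delta \geq 0$ if $W$ is semistable. We use the following results of Dr\'ezet and Le Potier \cite{DLP}; see also \cite[Chapter 16]{LP}, and \cite[Corollaire 4.12]{DLP} for slope stability in the last item.
\begin{itemize}
\item For each exceptional $\alpha$ there is a unique rigid stable bundle $E_\alpha$ of slope $\alpha$. It has rank $\rho_\alpha$ and discriminant $\Delta_\alpha$.
\item Every other stable sheaf satisfies $\Delta \geq \delta(\mu)$.
\item Any integral rank $b \geq 2$, degree and Euler characteristic with $\Delta \geq \delta(\mu)$ are those of a stable vector bundle.
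\end{itemize}
Note that $\delta(\alpha) \geq 1 - \Delta_\alpha > \Delta_\alpha$. Passing to Jordan--H\"older factors, we see that a semistable sheaf of rank $b$ and slope $y$ has $\chi \leq \cm(b,y)$. If $y$ is exceptional, equality holds for $E_y^{\oplus b/\rho_y}$. Otherwise it holds for some stable bundle, which has $\Delta \leq 2$ because $\delta \leq 1$.

The next lemma is Bogomolov's restriction theorem (see \cite[Section 7.3]{HL}). We repeat the argument because we need the size of the gap that it produces.

\begin{lem} \label{margin}
Let $W$ be a stable bundle of rank $b$, slope $\mu$ and discriminant $\Delta$ on $\pp^2$. Every subsheaf $G \subset W|_C$ of rank $s$ with $0 < s < b$ satisfies
\[\deg G \leq sd\mu - \frac{d}{2b^2} + b\Delta.\]
\end{lem}
\begin{proof}
We may assume that $G$ is saturated. Put $u = b - s$, $\kappa = sd\mu - \deg G$ and $\eta = b^{-2}$, and let $W'$ be the kernel of $W \to W|_C/G$. With $H$ the class of a line,
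\[\mathrm{ch}(W')\,e^{-\mu H} = \big(b,\ -ud,\ \tfrac12 ud^2 - b\Delta - \kappa\big).\]
Let the Harder--Narasimhan factors of $W'$ have ranks $b_i$ and slopes $\mu + y_i$. Since $W(-d) \subset W' \subset W$, with $W$ stable and $\mu(W') \leq \mu - \eta$, we have $-d \leq y_i \leq -\eta$. Hence $y_i^2 \leq -(d + \eta)y_i - d\eta$. Bogomolov's inequality for the factors gives
\[ud^2 - 2b\Delta - 2\kappa \leq \sum b_i y_i^2 \leq (d + \eta)ud - bd\eta = ud^2 - sd\eta.\]
Thus $\kappa \geq d\eta/2 - b\Delta$.
\end{proof}

In particular, for large $d$, the bundles $E_\alpha|_C$ with $\rho_\alpha \leq r$ are stable.

\subsection{The upper bound}

\begin{lem} \label{psi}
We have $\Psi(r,n) = \Psi(r, r(2g-2) - n) + n + r(1-g)$ and $\Psi(r,n) \geq N_r(n) - r$.
\end{lem}
\begin{proof}
The set of exceptional numbers and the function $\delta$ are invariant under $y \mapsto -y$ and $y \mapsto y + 1$. Hence $\cm(b,y) - \cm(b, d-3-y) = b(yd + 1 - g)$. Replace each $x_i$ by $d - 3 - x_i$, reverse the order, and exchange $\ell$ with $\ell'$. This is a bijection from data for $(r,n)$ to data for $(r, r(2g-2) - n)$, and it lowers values by $n + r(1-g)$.

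Next we claim that $P(y) - \delta(y) \geq Q(y) - 1$ for $y \geq -1$. Let $\alpha$ be exceptional with $u = |y - \alpha| \leq 1$. If $\alpha \in \ZZ$, then $Q(y) - P(y) = u(1-u)/2$, and adding $P(-u)$ to this gives $1 - u \leq 1$. Otherwise $P(-u) - \Delta_\alpha \leq 5/8$, while $Q(y) - P(y) \leq 1/8$. This proves the claim.

Let $a$ be an integer with $rx - 1 \leq a \leq rx$. Consider the datum with $q = 1$ and $x_1 = a/r$, where $\ell = \lceil r/\rho_{x_1}^2 \rceil$ if $x_1$ is exceptional and $\ell = 0$ otherwise. Since $\Delta_\alpha + \rho_\alpha^{-2} = 1 - \Delta_\alpha \leq \delta(\alpha)$, its value is at least $\lfloor r(P(x_1) - \delta(x_1)) \rfloor \geq \beta_r(a) - r$. Apply this to $a = c$, and to $a = c^\dagger$ in the dual degree, and use \eqref{Ndual}.
\end{proof}

\begin{lem} \label{upper}
For large $d$, if $r + 1 \leq x \leq d - r - 4$, then $\hh(r,n) \leq \Psi(r,n)$.
\end{lem}
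\begin{proof}
Suppose that $E$ is semistable with $h^0(E) > \Psi(r,n)$. The range of $x$ is invariant under duality. By Lemmas \ref{dichotomy} and \ref{psi}, after possibly replacing $E$ by $E^\dagger$, there is a good pair $(E,a)$ with $rx - 1 \leq a \leq rx$ and $h^0(E) > \beta_r(a) - r$. Let $A$ be the sheaf of Lemma \ref{descent}. We will reach a contradiction by building a datum of value $\chi(A) = h^0(E)$.

Let $V = A^{\vee\vee}$, and let $\lambda$ be the length of $V/A$. Let $V_1, \ldots, V_q$ be the Harder--Narasimhan factors of $V$, with ranks $r_i$ and slopes $x_1 > \cdots > x_q$. Set
\[\epsilon_i = \cm(r_i, x_i) - \chi(V_i) \geq 0, \qquad \ell = \lambda + \sum \epsilon_i, \qquad \ell' = \ell + n - ad.\]
Then $\sum \cm(r_i, x_i) - \ell = \chi(A)$. It remains to check the conditions of Definition \ref{datum}. Let $F$ be the quotient of $A|_C$ by its torsion. It is a subsheaf of $V|_C$ of colength at most $\lambda$. It is also a subsheaf of $E$, of colength at most $\lambda + n - ad$.

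\medskip
\textit{Condition (2).} Let $W \subset V$ be the step of the Harder--Narasimhan filtration made of the factors with $x_i > x$. The sheaf $W|_C \cap F$ has degree at least $d\,c_1(W) - \lambda$ and lies in the semistable bundle $E$. Thus
\begin{equation} \label{cost}
d\sum r_i \max\{0, x_i - x\} \leq \lambda \leq \ell.
\end{equation}

\textit{Condition (1).} We have $x_i > x - r - 2$ and $\sum r_i(x_i - x) = a - rx \in [-1, 0]$, so each $x_i - x$ is $O(1)$. Therefore
\[\sum \cm(r_i, x_i) \leq \sum r_i P(x_i) = rP(a/r) + \tfrac12\sum r_i(x_i - a/r)^2 \leq \beta_r(a) + O(1).\]
Since $\chi(A) > \beta_r(a) - r$, we get $\ell = O(1)$. For large $d$, it follows from \eqref{cost} that $\sum r_i \max\{0, x_i - x\} \leq 1$, and hence that $\sum r_i \max\{0, x - x_i\} \leq 2$.

\medskip
\textit{Condition (3).} Suppose that $\alpha = x_i$ is exceptional, and write $\rho = \rho_\alpha$. By Serre duality and semistability, $\Ext^2(E_\alpha, V_i) = \Ext^2(V_i, E_\alpha) = 0$. As $\Delta(V_i) = \Delta_\alpha + \epsilon_i/r_i$, Riemann--Roch shows that both $\Hom(E_\alpha, V_i)$ and $\Hom(V_i, E_\alpha)$ have dimension at least $r_i/\rho - \rho\epsilon_i$.

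Let $i = 1$ and $\alpha > x$. Since $\Hom(E_\alpha, V(-d)) = 0$, the space $\Hom(E_\alpha, V_1)$ embeds in $\Hom(E_\alpha|_C, V|_C)$. Landing in $F$ imposes at most $\rho\lambda$ conditions on such a map. But $F \subset E$, and $\Hom(E_\alpha|_C, E) = 0$ by semistability. So $r_1/\rho - \rho\epsilon_1 \leq \rho\lambda$, which gives $\ell \geq r_1/\rho^2$.

Let $i = q$ and $\alpha < x$. Since $\Hom(V, E_\alpha(-d)) = 0$, the space $\Hom(V_q, E_\alpha)$ embeds in $\Hom(F, E_\alpha|_C)$. Extending to $E$ imposes at most $\rho(\lambda + n - ad)$ conditions on such a map, and $\Hom(E, E_\alpha|_C) = 0$. So $r_q/\rho - \rho\epsilon_q \leq \rho(\lambda + n - ad)$, which gives $\ell' \geq r_q/\rho^2$.
\end{proof}

The opposite inequality holds for every slope.

\begin{lem} \label{lower}
For large $d$, we have $\hh(r,n) \geq \Psi(r,n)$ whenever $0 \leq x \leq d-3$.
\end{lem}

\begin{proof}[Proof of Theorems \ref{bound} and \ref{maint} assuming Lemma \ref{lower}]
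Theorem \ref{maint} is the combination of Lemmas \ref{upper} and \ref{lower}. The upper bound in Theorem \ref{bound} was proved in Section \ref{splitting}, and the lower bound follows from Lemmas \ref{psi} and \ref{lower}.
\end{proof}

\subsection{General modifications}
Let $E$ be a modification of type $(\ell, \ell')$ of a rank $r$ bundle $U$, with $x(E) = x$. By \eqref{moddeg}, $E$ fails to be semistable exactly when some subbundle $G \subset U$ of rank $s$, with $0 < s < r$, satisfies
\begin{equation} \label{destab}
\deg G - sxd > \ell - t - t'.
\end{equation}

\begin{lem} \label{count}
Suppose that $x_{\max}(U) - x$ and $x - x_{\min}(U)$ are $O(1)$, that $\ell' = O(d)$, and that the modification is general. Then $t + t' = O(1)$ for every $G$ satisfying \eqref{destab}.
\end{lem}
\begin{proof}
Any such $G$ has $\deg G > sxd - \ell'$. The subbundles satisfying this inequality form an open subset of a finite union of Quot schemes. Let $Y$ be one of its irreducible components. For fixed $G$, each incidence $G|_{p_i} \subset H_i$ or $L_j \subset G|_{p'_j}$ is a nontrivial condition on the corresponding hyperplane or line. So the pairs consisting of a point of $Y$ and a modification with $t + t'$ prescribed incidences can dominate the space of modifications only if $t + t' \leq \dim Y$. The tangent space to the Quot scheme at $G$ is $\Hom(G, U/G)$. For a general modification, we conclude that
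\[t + t' \leq h^0(G^\vee \otimes U/G).\]

We have $x_{\max}(G) \leq x + O(1)$ and $x(G) \geq x - O(1)$, so $x_{\min}(G) \geq x - O(1)$. Dually, $x_{\max}(U/G) \leq x + O(1)$. Tensor products of semistable bundles are semistable, so $x_{\max}(G^\vee \otimes U/G) \leq O(1)$. Now apply Proposition \ref{weak}.
\end{proof}

\subsection{Proof of Lemma \ref{lower}}
Choose a datum of value $\Psi(r,n)$. Then $\ell$ is minimal for the given pairs $(r_i, x_i)$, so $\ell$ and $\ell'$ are $O(d)$. Let $V_i$ be a bundle of rank $r_i$ and slope $x_i$ with $\chi(V_i) = \cm(r_i, x_i)$. We take it to be a sum of copies of $E_{x_i}$ if $x_i$ is exceptional, and stable otherwise. Let $V = \bigoplus V_i$ and $U = V|_C$, and let $E$ be a general modification of $U$ of type $(\ell, \ell')$. It has degree $n$.

Since $-2 \leq x_i \leq d-1$, we have $H^2(V) = H^0(V(-d)) = 0$. Thus $h^0(U) \geq \chi(V)$, and $h^0(E) \geq \Psi(r,n)$ by \eqref{modnum}. We must show that $E$ is semistable, so suppose that $G$ satisfies \eqref{destab}.

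\medskip
\textit{Step 1: Locate $G$ relative to the summands of $U$.}
Write $V = \bigoplus W_a$ with $W_a$ stable of rank $b_a$ and slope $y_a$, where $y_1 \geq y_2 \geq \cdots$. Filter $U$ by the partial sums, and let $G_a \subset W_a|_C$ be the graded pieces of the induced filtration of $G$. For large $d$ the bundles $W_a|_C$ are stable, by Lemma \ref{margin}. So each number
\[\kappa_a := d\,b_a\max\{0, y_a - x\} - \big(\deg G_a - xd \operatorname{rk} G_a\big)\]
is nonnegative. By Condition (2), \eqref{destab} and Lemma \ref{count},
\begin{equation} \label{kappa}
0 \leq \sum \kappa_a \leq \ell - (\deg G - sxd) < t + t' = O(1).
\end{equation}
For large $d$, Lemma \ref{margin} now shows that each $G_a$ is zero or has full rank. In the latter case, its colength in $W_a|_C$ is at most $\kappa_a = O(1)$.

Let $\eta = 1/(2r^2)$. Write $U = U_+ \oplus U_0 \oplus U_-$, collecting the summands with $y_a \geq x + \eta$, with $|y_a - x| < \eta$, and with $y_a \leq x - \eta$. The $y_a$ have denominators at most $r$, so all summands of $U_0$ have the same $y_a$, say $\alpha$. If $G_a = 0$ for a summand of $U_+$, or $G_a \neq 0$ for a summand of $U_-$, then $\kappa_a \geq d\eta$. This contradicts \eqref{kappa} for large $d$. Since $G$ is saturated, it follows that $G = U_+ \oplus G_0$ for a subbundle $G_0 \subset U_0$.

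If $G_0$ is $0$ or $U_0$, then $G$ is one of two subbundles that were fixed before the modification was chosen. Then $t = t' = 0$ by generality, contradicting \eqref{kappa}. So $U_0$ has more than one stable summand. This means that $\alpha$ is exceptional and $U_0 = B \otimes \CC^m$, where $B = E_\alpha|_C$. Writing $\rho = \rho_\alpha$, the rank of $G_0$ is $b\rho$ for some $0 < b < m$.

\medskip
\textit{Step 2: Show that $G_0 = B \otimes S$ for a subspace $S \subset \CC^m$.}
Project $G_0$ to the sum of the $b$ copies of $B$ for which $G_a \neq 0$. On graded pieces this map is the inclusion $G_a \subset B$, so it is injective with cokernel of length $O(1)$. Hence $G_0$ is generically the graph of a matrix with entries in $\Hom(B, B(Z))$, for an effective divisor $Z$ of degree $O(1)$. It suffices to show that each $\varphi \in \Hom(B, B(Z))$ is a constant scalar.

The coefficients of the characteristic polynomial of $\varphi$ are sections of $\O_C(iZ)$ with $i \leq \rho$. They are constant once $d - 1 > \rho\deg Z$. After subtracting an eigenvalue, we may assume that $\varphi$ has a nonzero kernel. If $\varphi \neq 0$, then Lemma \ref{margin} applies to the subsheaves $\ker\varphi$ and $(\operatorname{im}\varphi)(-Z)$ of $B$, and gives
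\[\deg B = \deg\ker\varphi + \deg\operatorname{im}\varphi \leq \deg B - d/\rho^2 + O(1).\]
This is impossible for large $d$.

\medskip
\textit{Step 3: Count the incidences.}
Choose bases for the fibers of $B$ at the points $p_i$ and $p_j'$. The equation of $H_i$, restricted to the fiber of $B \otimes \CC^m$, consists of $\rho$ linear forms on $\CC^m$. If $G|_{p_i} \subset H_i$, they vanish on $S$. Similarly, the $U_0$-component of a vector spanning $L_j$ consists of $\rho$ vectors in $\CC^m$. If $L_j \subset G|_{p'_j}$, they lie in $S$. By generality, any $m$ or fewer of the forms are independent, the same is true of the vectors, and none of the forms vanishes on any of the vectors. As $0 < \dim S = b < m$, we obtain
\[t\rho \leq m - b, \qquad t'\rho \leq b, \qquad tt' = 0.\]
Generality also shows that $t > 0$ forces $U_+ = 0$, and that $t' > 0$ forces $U_- = 0$. By \eqref{kappa}, one of $t$ and $t'$ is positive.

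Suppose $t > 0$. Then $\alpha = x_1$ and $r_1 = m\rho$, and \eqref{destab} reads
\[b\rho d(\alpha - x) + t > \ell.\]
Since $t \leq \ell$, we have $\alpha > x$. Conditions (2) and (3) then give $\ell \geq m\rho d(\alpha - x)$ and $\ell \geq m/\rho$. So the left side is at most $\frac{b}{m}\ell + \frac{m-b}{m}\ell = \ell$, a contradiction.

Suppose $t' > 0$. Then $\alpha = x_q$, $r_q = m\rho$ and $U/G = B \otimes (\CC^m/S)$. Since $\deg U - rxd = \ell - \ell'$, the inequality \eqref{destab} reads
\[(m - b)\rho d(x - \alpha) + t' > \ell'.\]
As before, $\alpha < x$, so $\ell' \geq m\rho d(x - \alpha)$ and $\ell' \geq m/\rho$. The left side is at most $\frac{m-b}{m}\ell' + \frac{b}{m}\ell' = \ell'$, again a contradiction. Thus $E$ is semistable. \qed

\section{Proof of Theorem \ref{small}} \label{smallsec}

The constants $O(1)$ in this section do not depend on $\Lambda$, and we choose $\Lambda$ larger than all of them.

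\subsection{The upper bound}
Let $E$ be semistable with $x(E) = x \leq r + 1$ and $h^0(E) > 0$. Let $B \subset E$ be the subbundle generically generated by the sections of $E$, and let $b$ be its rank. Then $0 \leq x_{\min}(B) \leq x_{\max}(B) \leq r+1$. We use the notation $h_j$, $s_j$, $m_j$ for $B$.

Fix $J$, depending only on $r$, with $(r+1)P(J) > rQ(J + r + 1)$. For $0 \leq j \leq J$, the bundle $B^\dagger(2-j)$ has $x_{\max} \leq d - 1$ and Euler characteristic $bd^2/2 + O(d)$. By Proposition \ref{weak}, a proper subbundle has at most $(b-1)Q(d-1) = (b-1)d^2/2 + O(d)$ sections. So $B^\dagger(2-j)$ is generically generated for large $d$, and Lemma \ref{koszul} gives $m_j \geq b$ for $0 \leq j \leq J$. If all of these inequalities were strict, then
\[h_J \geq \sum_{j=0}^J m_j(J - j + 1) \geq (b+1)P(J) > bQ(J + r + 1),\]
contradicting Proposition \ref{weak}. Hence $m_j = b$ for some $0 \leq j \leq J$.

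Let $A$ be the sheaf given by Lemma \ref{koszul}, and let $V = A^{\vee\vee}$. By part (3) of that lemma, $h^0(E) = h^0(B) \leq h^0(V)$. We have $\mu_{\min}(V(j)) \geq 0$ and $c_1(V(j)) = s_j - b = O(1)$, so the Harder--Narasimhan slopes of $V(j)$ are $O(1)$. Bogomolov's inequality then gives $\chi(V(j)) \leq O(1)$. Since $\chi(A(j)) = h_j \geq 0$, the length $\lambda$ of $V/A$ is $O(1)$. The argument for \eqref{cost} gives $\mu_{\max}(V) \leq x + \lambda/d$. As $\mu_{\max}(V)$ has denominator at most $r$ and $\Lambda > \lambda$, it follows that $\mu_{\max}(V) < x$. Our hypothesis also forces $x > 0$. Thus $V \oplus \O^{\oplus r-b}$ has rank $r$, has $\mu_{\max} < x$, and has at least $h^0(E)$ sections.

\subsection{The lower bound}
The maximum in Theorem \ref{small} is finite, since $h^0$ of a torsion-free sheaf on $\pp^2$ is bounded in terms of its rank and $\mu_{\max}$ \cite[Section 3]{CHR}. The fractions with denominator at most $r$ cut $[0, r+1]$ into finitely many intervals, and on each of them the set of bundles in question is constant. Fix a maximizing bundle $V$ for each interval. All invariants of $V$ are then $O(1)$.

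Filter $V$ with stable torsion-free factors $W$ of slope at most $\mu_{\max}(V)$. This induces a filtration of $U = V|_C$ with factors $W|_C$. The kernel of $W|_C \to W^{\vee\vee}|_C$ has length $O(1)$, and $W^{\vee\vee}|_C$ is stable for large $d$ by Lemma \ref{margin}. So every subbundle $G \subset U$ of rank $s > 0$ satisfies
\[\deg G \leq sd\,\mu_{\max}(V) + O(1) \leq sxd - \Lambda + O(1).\]
Let $E$ be a general modification of $U$ of type $(0, n - d\,c_1(V))$. Lemma \ref{count} applies, and shows that any $G$ satisfying \eqref{destab} has $\deg G > sxd - O(1)$. For large $\Lambda$ there is no such $G$, so $E$ is semistable. Finally, $H^0(V(-d)) = 0$, so $h^0(E) \geq h^0(V)$. \qed

\section{Further discussion} \label{discuss}

Some restriction on the slope is needed in Theorem \ref{maint}. For small slopes, the bundles on $\pp^2$ with the most sections can have nonzero $H^1$, and the Euler characteristic does not detect them.

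\begin{example} \label{nine}
Let $V$ be the dual of the kernel of $H^0(\O_{\pp^2}(3)) \otimes \O_{\pp^2} \to \O_{\pp^2}(3)$. It has rank $9$, slope $1/3$ and ten sections, and it is semistable by \cite{Fl}. Suppose that $0.34 \leq x \leq 0.37$ and $d$ is large. Theorem \ref{small} gives $\hh(9,n) \geq 10$.

On the other hand, no fraction with denominator at most $9$ lies strictly between $1/3$ and $3/8$. By Condition (2), a datum of maximal value therefore has all $x_i \leq 1/3$. We have $P(y) \leq 1$ for $-2 \leq y \leq 0$. Numbers $0 < y \leq 1/3$ are not exceptional and satisfy $P(y) - \delta(y) \leq P(y) - P(-y) = 3y \leq 1$. Hence $\Psi(9,n) \leq 9$.
\end{example}

Wherever our theorems determine $\hh(r,n)$, it depends on the curve only through its degree. We do not know whether this persists when the rank is large compared to $d$.

\begin{question}
Is $\hh(r,n)$ the same for all smooth plane curves of degree $d$, for every $r$ and $n$?
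\end{question}

\end{document}
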